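\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{df}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Af}{\mathbf{A}^{\infty}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\NS}{\mathrm{NS}}
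\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\Remark}{\noindent\textbf{Remark.}\ }

\begin{document}

\title{Frobenius Orders and the Eichler--Shimura conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Hilbert newform of parallel weight two without complex
multiplication has only finitely many primes at which the order determined by
Frobenius has a given non-zero discriminant. This is predicted by the
Eichler--Shimura conjecture. We make no assumption on the degree of the field
or on the level, so the result covers the forms to which no abelian variety has
been attached. We also prove the Tate conjecture, at almost all split ordinary
primes, for the base change part of certain quaternionic Shimura surfaces.
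\end{abstract}
\maketitle

\section{Introduction}

Every Hilbert newform has a compatible system of Galois representations, but
some of these systems are not known to occur in the cohomology of any variety.
We prove, for all forms of parallel weight two, a finiteness property whose
usual proof requires such a variety.

Let $F$ be a totally real field, and let $f$ be a Hilbert newform over $F$ of
parallel weight two, level $\nn$ and character $\chi$. Let $E$ be its
coefficient field, with ring of integers $\OO$. For each finite place $\lambda$
of $E$, let $V_{\lambda}$ be the associated two-dimensional representation of
$G_F$ over $E_{\lambda}$~\cite{Taylor}. Throughout, $\pp \nmid \nn$ is a prime
of $F$ of norm $q$ and residue characteristic $p$. For $\lambda \nmid p$, an
arithmetic Frobenius $\varphi$ at $\pp$ has characteristic polynomial
$X^2 - a_{\pp} X + \chi(\pp) q$ on $V_{\lambda}$.

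\begin{conj}[Eichler--Shimura] \label{conj:ES}
There is an abelian variety $A/F$ of dimension $[E:\Q]$, with an action of
$\OO$, whose rational $\lambda$-adic Tate modules are the $V_{\lambda}$.
\end{conj}

If $[F:\Q]$ is odd, or $f$ is square integrable at a finite place, then $A$ is
found in the Jacobian of a Shimura curve~\cite{Carayol2}. Otherwise the
conjecture is open in general, already for forms of level one over real
quadratic fields. Blasius~\cite{Blasius} deduced it for $E = \Q$ from Deligne's
conjecture that Hodge classes are absolutely Hodge, and individual examples have
been found by search~\cite{DK}. This gap limits the recent results
of~\cite{Alpoge} and~\cite{Thorne}.

Choose a stable lattice $T_{\lambda}$ in each $V_{\lambda}$, and suppose that
$\Delta_{\pp} := a_{\pp}^2 - 4 \chi(\pp) q$ is non-zero. For $\lambda \nmid p$,
let $n_{\lambda}$ be the largest integer such that $\varphi$ is a scalar on
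$T_{\lambda}/\lambda^{n_{\lambda}}$. Then $\lambda^{2 n_{\lambda}}$ divides
$\Delta_{\pp}$, so we obtain integral ideals
$$\mm_{\pp} = \prod_{\lambda \nmid p} \lambda^{n_{\lambda}}, \qquad
\dd_{\pp} = \Delta_{\pp} \, \mm_{\pp}^{-2}.$$
If the $T_{\lambda}$ are the Tate modules of an elliptic curve with ordinary
reduction at $\pp$, then $\dd_{\pp}$ is the discriminant of the endomorphism
ring of the reduction (cf.~\cite{DT}). In that case $\pp$ divides the value at
the $j$-invariant of the corresponding class polynomial. Hence a curve without
complex multiplication has each discriminant only finitely often;
Schoof~\cite{Schoof} made this quantitative over $\Q$. For any abelian variety,
endomorphisms of bounded Rosati norm lift from almost all of its reductions, so
Conjecture~\ref{conj:ES} predicts the same finiteness for every $f$. We do not
prove the conjecture, but we prove this prediction unconditionally.

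\begin{theorem} \label{theorem:main}
Let $F$ be any totally real field, and let $f$ be a Hilbert newform over $F$.
Suppose that
\begin{enumerate}
\item $f$ has parallel weight two.
\item $f$ does not have complex multiplication.
\end{enumerate}
Then, for each non-zero ideal $\dd \subset \OO$, there are only finitely many
primes $\pp$ with $\Delta_{\pp} \ne 0$ and $\dd_{\pp} = \dd$.
\end{theorem}

The ideal $\dd_{\pp}$ divides $\Delta_{\pp}$, and every conjugate of
$\Delta_{\pp}$ has absolute value at most $4q$~\cite{Blasius2}. This gives the
following corollary.

\begin{corr} Let $f$ be as in Theorem~\ref{theorem:main}.
\begin{enumerate}
\item The quantity $a_{\pp}^2 - 4 \chi(\pp) q$ takes each non-zero value only
finitely often.
\item As $\pp$ runs over the primes with $\Delta_{\pp} \ne 0$, we have
$\Nm \mm_{\pp} = o(q^{[E:\Q]/2})$.
\end{enumerate}
\end{corr}

\Remark The second hypothesis of Theorem~\ref{theorem:main} cannot be removed.
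An elliptic curve over $\Q$ with complex multiplication has the same
endomorphism ring at almost all of its ordinary primes.

\medskip

The parity condition that keeps $V_{\lambda}$ out of Shimura curves disappears
for $V_{\lambda} \otimes V_{\lambda}$, which occurs in a Shimura surface $S$.
There the endomorphisms of $V_{\lambda}$ become classes in $H^2$. We show that
Frobenius becomes the class of a divisor on the reduction of $S$. If
$\dd_{\pp}$ is bounded, one can divide this class and obtain a divisor of
bounded self-intersection. For almost all $\pp$, such a divisor lifts to
characteristic zero, and then $f$ has complex multiplication.

\medskip

The construction of the divisor is a case of the Tate conjecture over finite
fields. Say that $\pp$ is \emph{ordinary} if $a_{\pp}$ is prime to $p$.

\begin{theorem} \label{theorem:tate}
Let $f$ be as in Theorem~\ref{theorem:main}, with $F \ne \Q$ and $\chi = 1$.
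Let $d > 1$ be a squarefree integer prime to $2\nn$ and to the discriminant of
$F$. Let $S$ be the quaternionic Shimura surface for $F(\sqrt{d})$ defined in
section~\ref{section:square}, and let $W \subset H^2(S(\C),\Q(1))$ be the part
belonging to the base change of $f$. Then, for all but finitely many ordinary
$\pp$ such that $p$ splits in $\Q(\sqrt{d})$, and for all $\ell \ne p$, the
Tate classes in $W \otimes \Q_{\ell}$ on the reduction of $S$ at $\pp$ are
spanned by divisor classes.
\end{theorem}

Several ingredients are borrowed. Two indefinite places were used to realize a
tensor square by Caraiani~\cite{Caraiani}, and the symmetric square is the
starting point of~\cite{Blasius}. The involution exchanging the two factors was
used by Oda~\cite{Oda} for Hilbert modular surfaces, whose divisors at split
primes were studied by Langer~\cite{Langer}. Tian and Xiao~\cite{TX} construct
Tate classes on quaternionic Shimura varieties at inert primes by a different
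method. The congruence relation for a partial Frobenius is
Nekov\'{a}\v{r}'s~\cite{Nekovar}; we prove the version we need by the method of
Carayol~\cite{Carayol}.

\medskip

We prove Theorem~\ref{theorem:tate} in section~\ref{section:square}, apart from
one lemma which is left to section~\ref{section:eigenspace}.
Theorem~\ref{theorem:main} is proved in section~\ref{section:bounded} when
$F \ne \Q$ and $\chi = 1$, and in section~\ref{section:systems} in general. We
write $\Af$ for the finite adeles of $\Q$, $\HH$ for the upper half plane, and
$\NS$ for the N\'{e}ron--Severi group modulo torsion.

\section{The Tensor Square} \label{section:square}

In this section and the next, $F \ne \Q$ and $\chi = 1$, so that $E$ is totally
real. We use two consequences of the absence of complex multiplication. First,
the trace zero endomorphisms $\ad^0 V_{\lambda}$ are absolutely irreducible on
every open subgroup of $G_F$. Second, for almost all $\lambda$, the image of
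$G_F$ in $\GL(T_{\lambda}/\lambda)$ contains a conjugate of $\SL_2(\F_{\ell})$,
where $\lambda \mid \ell$ (\cite{Dimitrov}, Proposition~3.8).

Fix an embedding $\tau: F \rightarrow \Qbar \subset \C$, and regard $F$ as a
subfield of $\Qbar$. Let $d$ be as in Theorem~\ref{theorem:tate}, let
$F' = F(\sqrt{d})$, and let $\tau_1, \tau_2$ be the real places of $F'$ above
$\tau$. Let $\pi'$ be the base change of $f$ to $F'$. It is cuspidal; write
$\nn'$ for its level and $a_v$ for its Hecke eigenvalues. These generate $E$.
Indeed, a conjugate of $f$ with the same base change is either $f$ or its twist
by the character of $F'/F$, and the twist is ramified at the primes dividing
$d$.

Let $B$ be the quaternion algebra over $F'$ ramified exactly at the real places
other than $\tau_1$ and $\tau_2$. It exists because the number of these places
is even, and it is a division algebra because $F \ne \Q$. Let $G$ be the group
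over $\Q$ with $G(\Q) = B^{\times}/F'^{\times}$, and identify $G(\Af)$ with
$\PGL_2(\Af \otimes F')$. Let $U \subset G(\Af)$ be the image of $U_0(\nn')$.
Fix a prime $r \ge 5$, unramified in $F'$ and prime to $\nn'$, and let
$U' \subset U$ be the subgroup of elements which are trivial modulo $r$. The
component of $U'$ at $r$ is torsion free. Hence
$$S(\C) = G(\Q) \backslash (\C - \R)^2 \times G(\Af)/U'
= G(\Q)_{+} \backslash \HH^2 \times G(\Af)/U'$$
is a smooth projective surface, possibly disconnected, with ample canonical
class. Here $G(\Q)_{+}$ consists of the elements of totally positive norm. The
canonical model of $S$ is defined over $F$. Fix a number field $L$ containing
the Galois closure of $F'$, over which the components of $S$ and generators of
$\NS(S_{\Qbar})$ are defined.

Let $\TT$ be the ring generated by the Hecke operators $T_v$ for
$v \nmid r \nn'$. Let $W$ be the space of $U$-invariant classes in
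$H^2(S(\C),\Q(1))$ killed by the kernel of the map $\TT \rightarrow E$,
$T_v \mapsto a_v$. By Matsushima's formula, the Jacquet--Langlands
correspondence and multiplicity one, $W$ has dimension four over $E$. For each
$\iota: E \rightarrow \R$, the space $W \otimes_{E,\iota} \C$ has a basis of
harmonic forms of the four types
\begin{equation} \label{eq:types}
dz_1 \wedge dz_2, \qquad dz_1 \wedge d\overline{z}_2, \qquad
d\overline{z}_1 \wedge dz_2, \qquad d\overline{z}_1 \wedge d\overline{z}_2.
\end{equation}
The operators $T_v$ are self-adjoint. So the intersection form on $W$ equals
$\Tr_{E/\Q} \langle \ , \ \rangle$ for a non-degenerate symmetric $E$-bilinear
form $\langle \ , \ \rangle$. The canonical class of each component of $S$
comes from one-dimensional automorphic representations, and is therefore
orthogonal to $W$.

Put $W_{\lambda} = W \otimes_E E_{\lambda}$. The Galois action on the
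cohomology of quaternionic Shimura varieties is known
(\cite{Reimann}; see also \S5 of~\cite{Nekovar}). The semisimplification of the
$G_L$-module $W_{\lambda}(-1)$ is the tensor product of the transports by
$\tau_1$ and $\tau_2$ of $V_{\lambda}^{\vee}|_{G_{F'}}$. Since $\tau_1$ and
$\tau_2$ agree on $F$, this says that
\begin{equation} \label{eq:galois}
W_{\lambda}^{\mathrm{ss}} \simeq E_{\lambda} \oplus \ad^0 V_{\lambda}
\quad \text{as $G_L$-modules}.
\end{equation}

\begin{lemma} \label{lemma:swap}
There is a class $\xi_0 \in W \cap \NS(S_{\Qbar})$ with
$\langle \xi_0,\xi_0 \rangle \ne 0$. If $W^0$ is the orthogonal complement of
$E \xi_0$ in $W$, then $W^0_{\lambda} \simeq \ad^0 V_{\lambda}$ as
$G_L$-modules.
\end{lemma}

\begin{proof}
Let $s$ be the non-trivial automorphism of $F'/F$. It preserves the
ramification set of $B$, so it extends to a ring automorphism $\theta$ of $B$.
This acts holomorphically on $(\C - \R)^2$ and exchanges the two factors. By
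the Skolem--Noether theorem, $\theta^2$ is conjugation by some $b \in G(\Q)$,
and there is an $h \in G(\Af)$ with $\theta(g) = h s(g) h^{-1}$ for all
$g \in G(\Af)$, where $s$ acts on matrix entries. Since $G$ has trivial centre,
$h s(h) = b$. Moreover $s(U) = U$. Hence
$$\Theta [x,g] = [\theta x, h s(g)]$$
is a well defined holomorphic automorphism of $S(\C)/U$, and
$\Theta^2 [x,g] = [bx,bg] = [x,g]$. It intertwines $T_v$ with $T_{sv}$. As
$a_v = a_{sv}$, it acts on $W$ as an $E$-linear isometric involution.

On $W \otimes_{E,\iota} \C$, the map $\Theta$ exchanges the two middle lines
in~\eqref{eq:types}. The two outer lines are complex conjugate, so $\Theta$
acts on both by the same sign. The eigenspaces of $\Theta$ in $W$ therefore
have dimensions three and one over $E$, and for every $\iota$ the smaller one
consists of forms of type $(1,1)$. By the Lefschetz theorem, it contains a
non-zero divisor class $\xi_0$. The eigenspaces are orthogonal, so
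$\langle \xi_0,\xi_0 \rangle \ne 0$. Finally, $G_L$ fixes $\xi_0$ and preserves
the form, and the last claim follows from~\eqref{eq:galois} and the
irreducibility of $\ad^0 V_{\lambda}$.
\end{proof}

From now on, suppose that $p$ splits in $\Q(\sqrt{d})$, is unramified in $F'$,
and is prime to $2 r \nn'$. Fix a place of $\Qbar$ above $\pp$. Through
$\tau_1$ and $\tau_2$ it induces two \emph{distinct} primes $\pp_1$ and $\pp_2$
of $F'$, each of norm $q$, and $a_{\pp_1} = a_{\pp}$. After discarding finitely
many $p$, we may assume that $S$ has good reduction $S_{\pp}/\overline{\F}_p$
at this place. For $\ell \ne p$, we identify the $\ell$-adic cohomology of a
smooth projective variety with that of its good reduction. Algebraic cycles,
and in particular correspondences, specialize compatibly with this
identification (\cite{Fulton}, \S20.3).

\begin{theorem} \label{theorem:divisor}
There is a class $\xi_{\pp} \in \NS(S_{\pp})[1/2]$ whose cohomology class lies
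in $W^0 \otimes \Q_{\ell}$ for every $\ell \ne p$, and satisfies
$$\langle \xi_{\pp},\xi_{\pp} \rangle =
- \Delta_{\pp} \langle \xi_0,\xi_0 \rangle \quad \text{in } E \otimes \Q_{\ell}.$$
\end{theorem}

\subsection{An auxiliary unitary group} \label{section:unitary}
The surface $S$ is not a moduli space of abelian varieties, so we pass to a
cover which is one. The cover depends on $p$. Choose a prime
$t \equiv -1 \bmod 8 p r \Nm \nn'$ which is unramified in $F'$, and put
$k = \Q(\sqrt{-t})$ and $K = F' k$. Then $t$ is the only prime ramified in $k$,
and every prime dividing $p r \Nm \nn'$ splits in $k$.

Let $\Gt$ be the group of $g \in (B \otimes_{\Q} k)^{\times}$ with
$g g^{\dagger} \in \mathbf{G}_m$, where $\dagger$ is the product of the
canonical involution of $B$ and complex conjugation. Its points are the
products $bz$, with $b$ from $B^{\times}$ and $z$ from $K^{\times}$, such that
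$\Nm(b) z \overline{z}$ lies in $\mathbf{G}_m$. The map $bz \mapsto b$ is a
homomorphism $\Gt \rightarrow G$ whose kernel is the centre $Z$. If $\ell$
splits in $k$, then
$$\Gt(\Q_{\ell}) \simeq \Q_{\ell}^{\times} \times \prod_{v \mid \ell} \GL_2(F'_v).$$
Let $\Ut \subset \Gt(\Af)$ consist of the elements of
$\GL_2(\OO_K \otimes \widehat{\Z})$ that are upper triangular modulo $\nn'$ and
trivial modulo $r$. Give $\Gt$ the Shimura datum of \S6 of~\cite{Deligne}, with
the partial CM type at the places other than $\tau_1,\tau_2$ induced from one
embedding of $k$. We obtain a Shimura surface and a morphism over $\Qbar$,
$$\St(\C) = \Gt(\Q) \backslash \HH^2 \times \Gt(\Af)/\Ut, \qquad
\psi: \St \rightarrow S.$$
If $v \nmid r \nn'$ lies over a prime which splits in $k$, then the usual
double coset in $\GL_2(F'_v)$ defines an operator $T_v$ on the cohomology of
$\St$, compatible with $\psi^*$. Let $\Sigma$ be the set of such $v$ not
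dividing $p$.

\begin{lemma} \label{lemma:cover}
The map $\psi$ has the following properties.
\begin{enumerate}
\item It is finite \'{e}tale and surjective, of constant degree. Each component
of $\St$ has degree a power of $2$ over its image.
\item The $a_v$ with $v \in \Sigma$ generate $E$. The space $\psi^* W$ consists
exactly of the classes in $H^2(\St(\C),\Q(1))$ which are fixed by $Z(\Af)$ and
by $\prod_{v \mid r} \GL_2(\OO_{F',v})$, and are killed by the kernel of
$\Z[T_v : v \in \Sigma] \rightarrow E$.
\end{enumerate}
\end{lemma}

The proof is given in section~\ref{section:eigenspace}.

The surface $\St$ parametrizes polarized abelian varieties $A$ with an action
of an order in $B \otimes k$ and a level structure. (The moduli space is a
single copy of $\St$, since $\Gt$ satisfies the Hasse principle by \S7
of~\cite{Kottwitz}.) As $p$ is unramified in $K$ and $\Ut$ is hyperspecial at
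$p$, the moduli problem gives a smooth quasi-projective model at our place
(\cite{Kottwitz}, \S5). The model is proper. Indeed, a toric part in the
reduction of $A$ would contribute every embedding of $K$ to the Lie algebra,
whereas above each place where $B$ ramifies, one embedding does not occur.
Write $\St_{\pp}$ for the geometric special fibre. Since $Z$ is unramified at
$p$, we have $Z(\Q_p) = Z(\Q) Z(\Z_p)$, so $Z(\Af)$ acts on the model through
Hecke operators prime to $p$.

For one of the two primes $u$ of $k$ above $p$, there is a decomposition
$$A[u^{\infty}] = \prod_{v \mid p} \GG_v^{\oplus 2},$$
where $\GG_v$ is a $p$-divisible $\OO_{F',v}$-module of relative height two. It
is one-dimensional if $v$ is $\pp_1$ or $\pp_2$, and \'{e}tale otherwise. The
group $A[\overline{u}^{\infty}]$ is dual to $A[u^{\infty}]$. By the theorem of
Serre and Tate, the deformation space of a point of $\St_{\pp}$ is the product
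of the one-parameter deformation spaces of $\GG_{\pp_1}$ and $\GG_{\pp_2}$. Put
$\GG = \GG_{\pp_1}$. The locus where $\GG$ has a non-trivial \'{e}tale part is
then dense; we call it the ordinary locus.

\begin{lemma} \label{lemma:congruence}
There is a finite morphism $\Phi: \St_{\pp} \rightarrow \St_{\pp}$ of degree
$q$, commuting with the Hecke operators prime to $p$, such that
$T_{\pp_1} = \Phi^* + \Phi_*$ on the $Z(\Af)$-invariants of
$H^2(\St_{\pp},\Q_{\ell}(1))$.
\end{lemma}

\begin{proof}
Let $C \subset \GG[p]$ be a finite flat submodule of order $q$. Write $A_C$ for
the quotient of $A$ by the sum of $C^{\oplus 2} \subset A[u]$ and its
annihilator in $A[\overline{u}]$. It inherits the action and the level
structure, and $p$ times the polarization descends to it. If $C' = \GG[p]/C$,
then
\begin{equation} \label{eq:twice}
(A_C)_{C'} = z A
\end{equation}
for a fixed element $z \in Z(\Q_p)$. In characteristic zero, the correspondence
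$A \mapsto \sum_C A_C$ is $T_{\pp_1}$ composed with a central element.

In characteristic $p$, define $\Phi(A) = A_C$, with $C$ the kernel of the
$q$-power Frobenius of $\GG$. This commutes with changes of level structure.
Over $\overline{\F}_p$ there is exactly one connected $C$. There is one further
$C$, which is \'{e}tale, if $A$ is ordinary, and none otherwise.
By~\eqref{eq:twice}, $\Phi$ is therefore finite, and is bijective on the
ordinary locus. It replaces $\GG$ by $\GG^{(q)}$ and does not change
$\GG_{\pp_2}$. So on deformation spaces it raises one parameter to the $q$th
power and is an isomorphism in the other. Hence it has degree $q$.

The closure of the Hecke correspondence in the square of the model is finite
over the first factor, since $C$ has at most two possible specializations. Its
special fibre is thus determined over the ordinary locus. There, one of the
$q+1$ submodules of a lift of $A$ specializes to the connected $C$, and the
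other $q$ specialize to the \'{e}tale one. The first contributes the graph of
$\Phi$. If $C$ is \'{e}tale, then $C'$ is connected, so $\Phi(A_C) = zA$. The
remaining contribution is therefore supported on the transposed graph of
$z^{-1} \Phi$. That graph has degree $q$ over the first factor, and so occurs
with multiplicity one.
\end{proof}

\subsection{The proof of Theorems~\ref{theorem:divisor}
and~\ref{theorem:tate}}
Lemma~\ref{lemma:cover}(2) describes $\psi^* W$, together with its
$E$-structure, in terms of Hecke operators prime to $p$. Hence $\Phi^*$ and
$\Phi_*$ preserve $\psi^* W \otimes \Q_{\ell}$ and are $E$-linear on it. They
are adjoint to each other, and
$$\Phi_* \Phi^* = \Phi^* \Phi_* = q, \qquad \Phi^* + \Phi_* = a_{\pp}.$$
So $\delta = \Phi^* - \Phi_*$ is skew-adjoint, and
$\delta^2 = a_{\pp}^2 - 4q = \Delta_{\pp}$. Since $\psi$ has constant degree,
$\psi^*$ multiplies the intersection form by a constant. Writing
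$\delta \psi^* \xi_0 = \psi^* w$ with $w \in W \otimes \Q_{\ell}$, we find that
$$\langle w,\xi_0 \rangle = 0, \qquad
\langle w,w \rangle = - \Delta_{\pp} \langle \xi_0,\xi_0 \rangle.$$

Now $\delta \psi^* \xi_0$ is the class of a divisor on $\St_{\pp}$ which does
not depend on $\ell$. Above each component of $S$, choose one component of
$\St$, push forward from it, and divide by its degree. By
Lemma~\ref{lemma:cover}(1), the sum of these maps is a correspondence $\gamma$
with coefficients in $\Z[1/2]$, and $\gamma \psi^* = 1$. Its specialization
takes $\delta \psi^* \xi_0$ to an element $\xi_{\pp} \in \NS(S_{\pp})[1/2]$ of
class $w$. This proves Theorem~\ref{theorem:divisor}.

If $\pp$ is ordinary, then $\Delta_{\pp} \ne 0$, and the two eigenvalues of
$\varphi$ have different valuations at each place above $p$. So no power of
$\varphi$ is scalar, and the vectors of $\ad^0 V_{\lambda}$ fixed by some power
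of $\varphi$ form the line spanned by $2 \varphi - a_{\pp}$. The Tate classes
in $W_{\lambda}$ thus form a plane. It is spanned by $\xi_0$ and $\xi_{\pp}$,
and $E$ acts through algebraic correspondences. This proves
Theorem~\ref{theorem:tate}. \qed

\section{Bounded Divisors} \label{section:bounded}

We begin with a standard consequence of the boundedness of line bundles.

\begin{lemma} \label{lemma:lift}
Let $Y$ be a smooth projective geometrically connected surface over a number
field, with ample canonical class $K_Y$, and let $n \ge 0$. At all but finitely
many primes, every divisor class $x$ on the geometric reduction of $Y$ with
$x \cdot K_Y = 0$ and $x^2 \ge -n$ is the specialization of a divisor class on
$Y_{\Qbar}$.
\end{lemma}

\begin{proof}
Spread $Y$ out to a smooth projective scheme, over a localization of the ring
of integers, on which the canonical class is relatively ample. The Hodge index
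theorem gives $x^2 \le 0$. By Riemann--Roch, the Hilbert polynomial of $x$ then
lies in a finite set. For a flat projective morphism with geometrically
integral fibres, the line bundles with a given Hilbert polynomial form an open
and closed subscheme of the Picard scheme, of finite type (\cite{Kleiman},
Theorem~9.6.20). After inverting finitely many more primes, these subschemes
are flat over the base. Each geometric point of a closed fibre then lifts to
the ring of integers of $\Qbar_p$, and gives the required line bundle. The
N\'{e}ron--Severi groups over $\Qbar_p$ and $\Qbar$ are the same.
\end{proof}

We also need to compare two lattices. Fix an $\OO$-lattice
$\Lambda \subset W^0$ consisting of integral cohomology classes. For each
$\lambda$, choose an isomorphism of $G_L$-modules
$j_{\lambda}: W^0_{\lambda} \rightarrow \ad^0 V_{\lambda}$. By absolute
irreducibility, there is a $c_{\lambda} \in E_{\lambda}^{\times}$ such that
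\begin{equation} \label{eq:forms}
\langle w,w \rangle = c_{\lambda} \det (j_{\lambda} w)
\quad \text{for all } w \in W^0_{\lambda}.
\end{equation}

\begin{lemma} \label{lemma:lattices}
The $j_{\lambda}$ may be chosen so that, for almost all $\lambda$, we have
$j_{\lambda}(\Lambda_{\lambda}) = \ad^0 T_{\lambda}$ and $c_{\lambda}$ is a
unit.
\end{lemma}

\begin{proof}
The group $\SL_2(\F_{\ell})$ is generated by elements of order $\ell$, so for
$\ell > [L:F]$ it has no proper subgroup of index at most $[L:F]$. For almost
all $\lambda$, the image of $G_L$ modulo $\lambda$ therefore contains a
conjugate of $\SL_2(\F_{\ell})$, and $\ad^0 T_{\lambda}/\lambda$ is
irreducible. All stable lattices in $\ad^0 V_{\lambda}$ are then homothetic,
and we may rescale $j_{\lambda}$ to obtain the first claim. For almost all
$\lambda$, the form $\langle \ , \ \rangle$ on $\Lambda_{\lambda}$ and the
determinant on $\ad^0 T_{\lambda}$ are both perfect, so $c_{\lambda}$ is a
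unit.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{theorem:main} when $F \ne \Q$ and
$\chi = 1$.}
Suppose that $\dd_{\pp} = \dd$ for infinitely many $\pp$. Choose distinct primes
$d_1$ and $d_2$ which are prime to $2\nn$ and to the discriminant of $F$. Every
$p \nmid 2 d_1 d_2$ splits in $\Q(\sqrt{d})$ for some
$d \in \{d_1,d_2,d_1 d_2\}$. We may therefore fix $d$, and assume that
Theorem~\ref{theorem:divisor} applies to all of our primes. The image of $\TT$
is an order in $\OO$; we may assume that $p$ divides neither its index nor
$\Nm \dd$. Then $\Delta_{\pp}$ is prime to $p$, so $\pp$ is ordinary.

Choose $y \in \mm_{\pp}^{-1}$ such that $\mathfrak{c} = y \mm_{\pp}$ lies in a
fixed set of integral representatives for the class group of $E$. Then
$y^2 \Delta_{\pp}$ generates $\dd \mathfrak{c}^2$. After multiplying $y$ by a
unit, we may assume that $y^2 \Delta_{\pp}$ lies in a finite subset of
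$E^{\times}$ independent of $\pp$. Since $\mm_{\pp}$ is prime to $p$, the
element $y$ is the image of an element of $\TT \otimes \Z_{(p)}$. Applying this
correspondence to $\xi_{\pp}$, we obtain a class
$$x_{\pp} = y \xi_{\pp} \in \NS(S_{\pp}) \otimes \Z_{(p)}, \qquad
\langle x_{\pp},x_{\pp} \rangle = - y^2 \Delta_{\pp} \langle \xi_0,\xi_0 \rangle.$$
In particular, $x_{\pp}$ is non-zero and its self-intersection takes finitely
many values.

We now bound its denominators. Let $\lambda \nmid p$. The class $x_{\pp}$ is
fixed by a power of Frobenius, so
$j_{\lambda}(x_{\pp}) = \kappa \, y (2 \varphi - a_{\pp})$ for some
$\kappa \in E_{\lambda}$. As $\det(2 \varphi - a_{\pp}) = - \Delta_{\pp}$,
equation~\eqref{eq:forms} gives
$$\kappa^2 = \langle \xi_0,\xi_0 \rangle / c_{\lambda}.$$
The valuation of $\kappa$ is thus independent of $\pp$, and is zero for almost
all $\lambda$. On the other hand, $\varphi$ is the sum of a scalar and an
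element $M \in \mm_{\pp} \End(T_{\lambda})$. Hence
$2 \varphi - a_{\pp} = 2M - \Tr(M)$, and
$y (2 \varphi - a_{\pp}) \in \ad^0 T_{\lambda}$. By
Lemma~\ref{lemma:lattices}, there is an integer $N \ge 1$, independent of
$\pp$, such that
$$N x_{\pp} \in \Lambda \otimes \Z_{\ell} \quad \text{for every } \ell \ne p.$$
By the Kummer sequence, the quotient of $H^2(S_{\pp},\Z_{\ell}(1))$ by the span
of the divisor classes is the Tate module of the Brauer group, which is torsion
free. So $N x_{\pp}$ lies in $\NS(S_{\pp}) \otimes \Z_{(\ell)}$ for every
$\ell \ne p$. It also lies in $\NS(S_{\pp}) \otimes \Z_{(p)}$, and hence in
$\NS(S_{\pp})$.

On each component of $S_{\pp}$, the class $N x_{\pp}$ is orthogonal to the
canonical class, and so has non-positive self-intersection. These
self-intersections have bounded sum, so each is bounded. By
Lemma~\ref{lemma:lift}, all but finitely many of the classes $N x_{\pp}$ come
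from $\NS(S_{\Qbar})$, and are therefore fixed by $G_L$. But they are non-zero
elements of $W^0 \otimes \Q_{\ell}$, which has no $G_L$-invariants by
Lemma~\ref{lemma:swap}. This is a contradiction. \qed

\section{Compatible Systems} \label{section:systems}

It remains to remove the assumptions on $F$ and $\chi$. The argument applies
equally to abstract Galois representations.

\begin{df}
A \emph{system} $T$ over $(F,E)$ consists of:
\begin{enumerate}
\item A character $\chi: G_F \rightarrow \OO^{\times}$ of finite order, and
elements $a_{\pp} \in \OO$ for all $\pp$ outside a finite set.
\item For each $\lambda$, a free $\OO_{\lambda}$-module $T_{\lambda}$ of rank
two with a continuous action of $G_F$. For each of the above $\pp$ with
$\lambda \nmid p$, the action is unramified and Frobenius has characteristic
polynomial $X^2 - a_{\pp} X + \chi(\pp) q$.
\end{enumerate}
\end{df}

We define $V_{\lambda}$, $\Delta_{\pp}$, $\dd_{\pp}$ and ordinary primes as
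before. If $\Delta_{\pp} \ne 0$, then $\dd_{\pp}$ is prime to $p$ exactly when
$\pp$ is ordinary. So the conclusion of Theorem~\ref{theorem:main} says that,
for each integer $D \ge 1$, only finitely many ordinary $\pp$ have
$\dd_{\pp} \mid D$.

\begin{lemma} \label{lemma:descent}
Let $T$ and $T'$ be systems over $(F,E)$ and $(F_1,E_1)$, where $F_1/F$ is
finite and $E_1 \subset E$. Suppose that
$V_{\lambda}|_{G_{F_1}} \simeq V'_{\lambda_1} \otimes E_{\lambda}$ whenever
$\lambda \mid \lambda_1$, and that $T'_{\lambda_1}/\lambda_1$ is absolutely
irreducible for almost all $\lambda_1$. If the conclusion of
Theorem~\ref{theorem:main} holds for $T'$, then it holds for $T$.
\end{lemma}

\begin{proof}
In a basis of $T_{\lambda}$, the ideal $\mm_{\pp} \OO_{\lambda}$ is generated
by the off-diagonal entries of $\varphi$ and the difference of its diagonal
entries. Its formation thus commutes with extension of coefficients, and we may
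assume that $E_1 = E$. The lattices $T_{\lambda}$ and $T'_{\lambda}$ are
homothetic for almost all $\lambda$. Hence there is an integer $c \ge 1$ with
$c \, \End(T_{\lambda}) \subset \End(T'_{\lambda})$ for all $\lambda$.

Let $\pp$ be ordinary and $\lambda \nmid p$. Write $\varphi = e + m M$, where
$e, m \in \OO_{\lambda}$ and $M \in \End(T_{\lambda})$ is not scalar modulo
$\lambda$. Then
$E_{\lambda}[\varphi] \cap \End(T_{\lambda}) = \OO_{\lambda}[M]$, and
$\dd_{\pp} \OO_{\lambda}$ is the discriminant of this order. Let $\mathfrak{P}$
be a prime of $F_1$ above $\pp$. Its Frobenius is a power of $\varphi$, so
$\mathfrak{P}$ is ordinary and its Frobenius generates the same algebra
$E_{\lambda}[\varphi]$. The order attached to $T'$ and $\mathfrak{P}$ contains
$cM$. Hence $\dd_{\mathfrak{P}}$ divides $c^2 \dd_{\pp}$, and the lemma
follows.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{theorem:main} in general.}
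The character $\chi$ is totally even. Choose a totally real abelian extension
$F_1/F$, with $F_1 \ne \Q$, over which $\chi$ becomes trivial. The base change
of $f$ to $F_1$ is cuspidal and has no complex multiplication, because
$V_{\lambda}$ is absolutely irreducible on every open subgroup. It satisfies
the theorem by section~\ref{section:bounded}, and its residual representations
are absolutely irreducible for almost all $\lambda_1$ by~\cite{Dimitrov}. Now
apply Lemma~\ref{lemma:descent}. \qed

\begin{theorem}
Let $F$ be totally real, and let $T$ be a system over $(F,E)$ with $\chi$
totally even. Suppose that the $V_{\lambda}$ are weakly compatible in the sense
of~\cite{BLGGT}, with the Hodge--Tate weights of the Tate module of an elliptic
curve, and are absolutely irreducible on every open subgroup. Then the
conclusion of Theorem~\ref{theorem:main} holds for $T$.
\end{theorem}

\begin{proof}
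A regular, irreducible, totally odd, polarized weakly compatible system over a
totally real field becomes automorphic over a finite totally real extension
$F_1$ (\cite{BLGGT}, Theorem~5.4.1). Here the resulting newform has parallel
weight two and no complex multiplication. Apply Theorem~\ref{theorem:main} to
it, and then Lemma~\ref{lemma:descent}.
\end{proof}

\section{Complements}

Suppose that $E = \Q$. Theorem~\ref{theorem:main} says that the ordinary primes
which ought to divide the value of a given class polynomial at $j(A)$ form a
finite set. It does not produce $j(A)$. The lattices $T_{\lambda}$ determine
the endomorphism ring of the expected reduction at $\pp$, but not the ideal
class that distinguishes one curve with this ring from another, and we do not
know how to extract that class from $S$. At a supersingular prime there is a
further difficulty: the Tate classes in $W^0$ have rank three, and a ternary
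lattice is not determined by its completions.

Our argument also depends on finding the tensor square in an algebraic surface.
No such surface is known in the following case.

\begin{question}
Does the conclusion of Theorem~\ref{theorem:main} hold for a Bianchi newform of
weight two without complex multiplication?
\end{question}

\section{$\psi^* W$ is a Hecke eigenspace} \label{section:eigenspace}

We finish with the proof of Lemma~\ref{lemma:cover}, in the notation of
section~\ref{section:unitary}. Let $\eta$ be the quadratic character of $K/F'$.
The image $G^*$ of $\Gt(\Af)$ in $G(\Af)$ is the open normal subgroup
$$G^* = \{ g : \det g \in (\Af)^{\times} \cdot
\Nm_{K/F'} (\Af \otimes K)^{\times} \}.$$
Since $[F':\Q]$ is even, $\eta$ is trivial on $(\Af)^{\times}$, so
$\eta \circ \det$ is trivial on $G^*$. The image of $\Ut$ is $U' \cap G^*$. This
is clear at the primes split in $k$. At the inert primes, it holds because
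units are norms. At $t$, it holds because $t$ is a norm from $k$, so that the
rational factor of a unit determinant may be taken to be a unit.

\begin{lemma} \label{lemma:hasse}
The image of $\Gt(\Q)$ in $G(\Q)$ is $\Gamma^* := G(\Q)_{+} \cap G^*$.
Moreover, $G(\Af) = G(\Q)_{+} G^* U'$.
\end{lemma}

\begin{proof}
Since $B$ is definite at some place, the multiplier of an element of $\Gt(\Q)$
is positive. So the image lies in $\Gamma^*$. Conversely, let
$b \in B^{\times}$ represent an element of $\Gamma^*$. There is a finite idele
$(\nu_{\ell})$ of $\Q$ such that $\Nm(b)/\nu_{\ell}$ is a norm from
$K \otimes \Q_{\ell}$ for each $\ell$. Let $\ell_0$ be a prime inert in both
$k$ and $\Q(\sqrt{d})$. The product formula is the only constraint on the
Hilbert symbols of a rational number with $-t$, and it can be met at $\ell_0$.
So there is a $\nu \in \Q_{>0}$ such that $\nu/\nu_{\ell}$ is a norm from
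$k \otimes \Q_{\ell}$ for all $\ell \ne \ell_0$. The primes of $F'$ above
$\ell_0$ split in $K$. Thus $\nu/\Nm(b)$ is everywhere locally a norm from $K$,
and equals $z \overline{z}$ for some $z \in K^{\times}$. Then $bz \in \Gt(\Q)$.

For the second claim, every totally positive element of $F'$ is a reduced norm
from $B$. The finite ideles of $F'$, modulo such elements and norms from $K$,
form a group of order two. It is generated by a unit at a prime above $t$,
where $K/F'$ is ramified, and this unit is the determinant of an element of
$U'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:cover}]
By Lemma~\ref{lemma:hasse},
\begin{align*}
\St(\C)/Z(\Af) &= \Gamma^* \backslash \HH^2 \times G^*/(U' \cap G^*), \\
S(\C) &= (G(\Q)_{+} \cap G^* U') \backslash \HH^2 \times G^* U'/U'.
\end{align*}
The group $G(\Q)_{+}$ acts freely on $\HH^2 \times G(\Af)/U'$. So $\psi$ is a
composite of two quotients by free actions of finite groups, namely
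$Z(\Af)/Z(\Q) (Z(\Af) \cap \Ut)$ and $(G(\Q)_{+} \cap G^* U')/\Gamma^*$. It is
therefore \'{e}tale and surjective, of constant degree.

Let $g \in \Gt(\Af)$. The corresponding component of $S$ is
$\Gamma \backslash \HH^2$, where $\Gamma = G(\Q)_{+} \cap g U' g^{-1}$. The
corresponding component of $\St$ is $\widetilde{\Gamma} \backslash \HH^2$,
where $\widetilde{\Gamma}$ is the image of $\Gt(\Q) \cap g \Ut g^{-1}$. If $b$
represents an element of $\Gamma$, then $b^2/\Nm(b)$ lies in
$\Gt(\Q) \cap g \Ut g^{-1}$. Thus $\widetilde{\Gamma}$ contains all squares in
$\Gamma$, and its index is a power of $2$. This proves~(1).

For~(2), let $\sigma$ be an automorphic representation of $G$ which contributes
to cohomology with constant coefficients, and which has eigenvalues
$\iota(a_v)$ for all $v \in \Sigma$. It is not one-dimensional, as
$|\iota(a_v)| < \Nm v + 1$, so it comes from a newform of parallel weight two.
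The primes of $K$ above $\Sigma$ have density one. Hence the Galois
representations of $\sigma$ and $\iota \pi'$ have the same irreducible
restriction to $G_K$, and
\begin{equation} \label{eq:twist}
\sigma \simeq \iota \pi' \quad \text{or} \quad
\sigma \simeq \iota \pi' \otimes \eta.
\end{equation}
The second representation is ramified above $t$, so it is not a conjugate of
$\pi'$. It follows that the $a_v$ with $v \in \Sigma$ generate $E$.

Every class in $\psi^* W$ has the properties listed in~(2). For the converse,
the operators $T_v$ act semisimply. So it suffices to treat a complex class
$\omega$ which has the stated invariance and has eigenvalues $\iota(a_v)$. Such
a class lives on
$$\Gamma^* \backslash \HH^2 \times G^*/(U \cap G^*).$$
This is a union of components of the Shimura variety for $G$ of level
$U \cap G^*$, and it is stable under the $T_v$ with $v \in \Sigma$. Extend
$\omega$ by zero. By~\eqref{eq:twist}, the extension is a sum
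$\omega_1 + \omega_2$ of classes belonging to $\iota \pi'$ and
$\iota \pi' \otimes \eta$. The function $\eta \circ \det$ is locally constant,
and equals $1$ on our components. So $\omega$ is also the restriction of
$\omega_1 + (\eta \circ \det) \omega_2$, which belongs to $\iota \pi'$.

It remains to see that a vector of $\iota \pi'$ fixed by $U \cap G^*$ is fixed
by $U$. The quotient $U/(U \cap G^*)$ is a finite abelian group, whose
characters factor through the determinant at the primes above $t$. If a
non-trivial character occurred, then for some $v \mid t$ a twist of
$\iota \pi'_v$ by a ramified character would be unramified. This is impossible,
because $\pi'_v$ is unramified. Hence
$\omega \in \psi^*(W \otimes_{E,\iota} \C)$.
\end{proof}

\end{document}
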